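\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbf A}
\newcommand{\D}{\mathcal D}
\newcommand{\Or}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Realization of Reidemeister--Turaev torsions]{Realization of Reidemeister--Turaev torsions by rational homology three-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deloup and Massuyeau showed that, modulo $1$ and up to a constant, the Reidemeister--Turaev torsion of a rational homology $3$--sphere is given by the quadratic function of its Spin$^c$--structure. We determine all the remaining constraints on the torsion. This solves Turaev's realization problem for every finite abelian group $H$.

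Besides symmetry and vanishing augmentation, there is one determinantal condition for each prime dividing $|H|$, and it amounts to a computable congruence. At odd primes we give it in closed form. These extra conditions are vacuous exactly when $H$ is generated by two elements.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Introduction}

An oriented rational homology $3$--sphere $M$ with a Spin$^c$--structure $\sigma$ has a Reidemeister--Turaev torsion $\tau(M,\sigma)\in\Q[H]$, where $H=H_1(M)$; see \cite{TBook,NBook}. By Nicolaescu's theorem \cite{NSW}, it is the modified Seiberg--Witten invariant of $M$ with its mean value subtracted. Turaev's \emph{realization problem} \cite{TSurvey} asks which elements are torsions. Earlier work approaches it from two sides.

\begin{enumerate}
\item[-] There are necessary conditions. Turaev \cite{TSpinc} proved that the second differences of the torsion modulo $1$ give the linking pairing; see also \cite{NNote}. Deloup and Massuyeau \cite{DM} identified the resulting quadratic function with the function $\phi_{M,\sigma}$ defined by a $4$--manifold bounding $M$. An analytic proof is in \cite{NBook}. Certain leading terms of the torsion are also governed by the cohomology ring \cite[Chapter III]{TBook}.

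\item[-] There are constructions. Following Levine \cite{Le}, Turaev \cite{TSurvey} multiplies a torsion by symmetric elements of augmentation $1$, and he treats $H=\Z^2$ using Bailey's theorem on links. Alcaraz \cite{Al} has related results on Alexander polynomials for $b_1>0$.
\end{enumerate}

We close the gap between the two sides when $H$ is finite. The main point is a local--global principle: an element that looks like a torsion at each prime is a torsion.

\subsection{Statement of the results}

Let $H$ be a finite abelian group, written multiplicatively. We write $y(h)$ for the coefficient of $h$ in an element $y$ of a group ring, $\e$ for the augmentation, and $y\mapsto\bar y$ for the involution inverting group elements. The element $y$ is \emph{symmetric} if $\bar y=y$, and $A^*$ is the conjugate transpose of a matrix $A$. Put $\Sigma_H=\sum_{h\in H}h$. Let $H_p$ be the Sylow $p$--subgroup, and let $\pi_p$ denote the projection $H\to H_p$ and the induced maps of group rings.

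Call $\tau\in\Q[H]$ \emph{realizable} if $\tau=\tau(M,\sigma)$ for some $(M,\sigma)$ and some identification $H_1(M)=H$. We use the following facts from \cite{TBook,TSurvey}:
\[
\e(\tau(M,\sigma))=0,\qquad \tau(M,h\sigma)=h\,\tau(M,\sigma),\qquad \tau(-M,\sigma)=-\tau(M,\sigma),
\]
and $\tau(M,\sigma)$ is symmetric if $\sigma$ comes from a spin structure. So it is enough to decide which symmetric elements are realizable. For $\tau\in\Q[H]$, set
\[
\phi_\tau(h)=\tau(1)-\tau(h^{-1})\in\Q/\Z .
\]
The theorem of \cite{DM} says that $\phi_\tau=\phi_{M,\sigma}$ when $\tau=\tau(M,\sigma)$. Accordingly, call $\tau$ \emph{admissible} if it is symmetric, $\e(\tau)=0$, and $\phi_\tau$ is a nondegenerate quadratic function. The last condition means that
\[
\lambda(g,h)=\phi_\tau(gh)-\phi_\tau(g)-\phi_\tau(h)
\]
is a nondegenerate bilinear pairing. Every symmetric realizable element is admissible.

The remaining conditions involve a determinant. Let $t_1,\dots,t_n$ generate $H$, and let $x$ be the row with entries $x_i=t_i-1$. Let $A$ be an $n\times n$ matrix over $\Z[H]$ or $\Z_p[H]$ with $xA=0$ and $Ax^*=0$. Define $\Delta(A)$ in $\Q[H]$ or $\Q_p[H]$ by
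\[
\e(\Delta(A))=\det\e(A),\qquad
\chi(\Delta(A))=\frac{\chi(\det A^{(i)})}{\chi(x_i\bar x_i)}\quad\text{for characters }\chi\ne1 .
\]
Here $i$ is any index with $\chi(t_i)\neq1$, and $A^{(i)}$ is $A$ without its $i$--th row and column.

In subsection \ref{sub:D} we attach to each finite abelian $p$--group $G$ a compact set $\D(G)\subset\Q_p[G]$. Up to translation by $G$, it consists of those values of $\Delta$ on finitely many affine families of matrices whose augmentation lies in $|G|\Z_p^\times$. There is one family for each element of $H_3(G)$, and it is read off from an open book.

\begin{thmA}
Let $H$ be any finite abelian group. An admissible $\tau\in\Q[H]$ is realizable if and only if
\begin{equation}\tag{$*_p$}
\pi_p(\tau+\Sigma_H)\in\D(H_p)
\end{equation}
for every prime $p$ dividing $|H|$. Condition $(*_p)$ depends only on $\pi_p(\tau+\Sigma_H)$ modulo $p^e\Z_p[H_p]$, where $e$ and the finitely many allowed residues can be computed from $H_p$. In particular, realizability is decidable.
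\end{thmA}

By \cite{DM}, any pair $(M,\sigma)$ realizing $\tau$ has $\phi_{M,\sigma}=\phi_\tau$. So Theorem A lists all the torsions with a given quadratic function. At odd primes the open books can be eliminated.

\begin{thmB}
Let $\tau$ be admissible and $p$ odd. Let $t_1,\dots,t_r$ be a minimal set of generators of $H_p$, and let $x=(t_1-1,\dots,t_r-1)$. Then $(*_p)$ holds if and only if
\[
\pi_p(\tau+\Sigma_H)=f\,\Delta(C)
\]
for a symmetric unit $f$ of $\Z_p[H_p]$ and a Hermitian $r\times r$ matrix $C$ over $\Z_p[H_p]$ with $xC=0$.
\end{thmB}

We can now say exactly when the theorem of Deloup and Massuyeau has a converse.

\begin{corollary*}
If $H_p$ is generated by two elements, every admissible $\tau$ satisfies $(*_p)$. Moreover, for any nondegenerate quadratic function $\phi$ on $H$ with $\phi(h^{-1})=\phi(h)$ for all $h$, the following are equivalent:
\begin{enumerate}
\item every admissible $\tau$ with $\phi_\tau=\phi$ is realizable;
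\item $H$ is generated by two elements.
\end{enumerate}
\end{corollary*}

For instance, let $\tau_0$ be a torsion of $\mathbb{RP}^3\#\mathbb{RP}^3\#\mathbb{RP}^3$. Then $\tau_0+2-\Sigma_H/4$ is admissible and has the same quadratic function as $\tau_0$, but it is not realizable.

Two things are not done here. When $H_2$ needs three or more generators, our description of $\D(H_2)$ is complete and effective, but it is not a closed formula. Also, we do not treat infinite $H$.

\begin{question*}
Is there a similar local--global principle for manifolds with $b_1=1$?
\end{question*}

\section{Open books and bordered matrices}

This section writes all torsions as values of $\Delta$ on affine families of matrices. We set $\Lambda=\Z[H]$ and denote augmentation ideals by $I$.

\subsection{Rules for $\Delta$}

For $\chi\neq1$, the relations $xA=0$ and $Ax^*=0$ force $\adj\chi(A)$ to be a multiple of $\chi(x^*x)$. Thus $\Delta(A)$ is well defined, and
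\begin{equation}\label{eq:adj}
\adj\chi(A)=\chi(\Delta(A))\,\chi(x^*x).
\end{equation}
The following rules are immediate. A change of basis $A\mapsto TAT^*$, $x\mapsto xT^{-1}$ multiplies $\Delta$ by $\det T\cdot\overline{\det T}$. If $xT=x$ and $T'x^*=x^*$, then $\Delta(TAT')=\det T\det T'\,\Delta(A)$. For bordered matrices we always use the row $(x,0)$. If $D$ is invertible, we have the Schur complement formula
\[
\Delta\begin{pmatrix}A&U\\V&D\end{pmatrix}=\det D\cdot\Delta(A-UD^{-1}V).
\]

An element of $S[H]$, where $S=\Z$ or $\Z_p$, is a \emph{trace} if it has the form $y+\bar y$. It is \emph{even} if it is a trace plus an element of $S$. Traces form an ideal in the ring of symmetric elements. Even elements form a subring containing all $y\bar y$.

A matrix is \emph{even} if it is Hermitian with even diagonal entries. If $X$ is even, so are all $Y^*XY$, and so is $X^{-1}=X^{-1}XX^{-1}$ when it exists. Its determinant is even too, as one sees by pairing each permutation with its inverse.

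\subsection{Manifolds over $H$}

An \emph{$H$--manifold} is a closed connected oriented $3$--manifold $M$ with an epimorphism $\rho\colon\pi_1(M)\to H$. Its \emph{class} is $\rho_*[M]\in H_3(H)$. By \emph{surgery} we always mean surgery on a framed link whose components lie in $\ker\rho$. The result is an $H$--manifold of the same class.

Since $\Omega_3(BH)=H_3(H)$, every class occurs, and two $H$--manifolds of the same class are bordant over $H$. They are then related by a surgery (compare \cite{CGO}). Indeed, as $\rho$ is onto, a $1$--handle of the bordism can be slid until the new loop lies in $\ker\rho$. It then has the same effect as a surgery on a $0$--framed unknot. The $3$--handles are treated in the same way from the other end.

For an $H$--manifold $M$ that is a rational homology sphere, put
\[
\delta(M)=\rho(\tau(M,\sigma))+\frac{|H_1(M)|}{|H|}\,\Sigma_H\in\Q[H].
\]
This is defined up to multiplication by $H$, and its augmentation is $|H_1(M)|$.

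\subsection{The variation matrix}

Every closed oriented $3$--manifold $M$ has an open book whose page $P$ is a disc with $n$ holes, for some $n$ \cite{GA}. Let $\psi$ be the monodromy. Let $a_1,\dots,a_n$ be disjoint arcs joining the holes to the outer boundary. Then $M$ is obtained from $P\times[0,1]$ by attaching $2$--handles along the curves
\[
(\psi(a_i)\times1)\cup(\partial a_i\times[0,1])\cup(a_i\times0),
\]
followed by one $3$--handle.

Suppose that $M$ is an $H$--manifold. Take loops dual to the $a_i$, based on the outer boundary. Let $t_i$ be their images in $H$, and let $\tilde P$ be the induced cover of $P$. The loops identify $H_1(\tilde P)$ with $K=\ker(x\colon\Lambda^n\to\Lambda)$. The arcs, suitably lifted, identify $H_1(\tilde P,\partial\tilde P)$ with $\Lambda^n/x^*\Lambda$, so that the intersection pairing is
\[
\langle c,u\rangle=\sum_{h\in H}(hc\cdot u)\,h=c^*u .
\]
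The $i$--th loop runs along $a_i$, around the hole, and back. Its image in $H_1(\tilde P,\partial\tilde P)$ is therefore a multiple of $t_i-1$. Hence there is a matrix $\Theta$ \emph{with entries in $I$} such that $\langle u,v\rangle=u^*\Theta v$ for $u,v\in K$. This form on $K$ is skew-Hermitian.

The loops $\psi(a_i)a_i^{-1}$ die in $M$, so $\psi$ has a lift fixing $\partial\tilde P$ pointwise. Let $A$ be the matrix of the variation map $c\mapsto\psi(c)-c$ from $H_1(\tilde P,\partial\tilde P)$ to $K$. Then $xA=0$ and $Ax^*=0$. Since $\psi$ preserves intersections, $\langle c,Ac'\rangle+\langle Ac,c'\rangle+\langle Ac,Ac'\rangle=0$. This is the classical identity
\begin{equation}\label{eq:var}
A^*-A=A^*\Theta A .
\end{equation}

\subsection{The matrix of a surgery}

Any surgery link $L=L_1\cup\dots\cup L_k$ can be pushed into $P\times(0,1)$. Orient and lift its components. Let $u_a\in K$ be the class of $L_a$, and let $U$ be the matrix with columns $u_a$.

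For a lifted curve $c$ disjoint from $L$, let $\operatorname{lk}(L_a,c)\in\Lambda$ be the part of the sum $\langle L_a,c\rangle$ that comes from the crossings where $hL_a$ passes over $c$. Orient the meridian of $L_a$ so that this count is $1$ on it. Put $D_{ab}=\operatorname{lk}(L_a,\ell_b)$, where $\ell_b$ is the framing curve of $L_b$. Adding overcrossings and undercrossings gives
\begin{equation}\label{eq:D}
D-D^*=U^*\Theta U .
\end{equation}
The definitions of $\Theta$, $U$, $D$ and this identity make sense for any abelian cover of $P$ to which $L$ lifts. The \emph{matrix of $L$} is
\[
\A=\begin{pmatrix}A&U\\U^*&D\end{pmatrix}.
\]

\begin{proposition}\label{prop:complex}
The cellular $\Lambda$--complex of the surgered manifold $M_L$ is simple homotopy equivalent to
\[
\Lambda\xrightarrow{\ (x,0)^*\ }\Lambda^{n+k}\xrightarrow{\ \A\ }\Lambda^{n+k}\xrightarrow{\ (x,0)\ }\Lambda .
\]
If $\e(\Delta(\A))\neq0$, then $\delta(M_L)=\pm\Delta(\A)$ up to multiplication by $H$, the sign being that of $\e(\Delta(\A))$.
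\end{proposition}

\begin{proof}
Start with the complex of the exterior of $L$ in $P\times[0,1]$. For each boundary torus of $L$, add a generator of degree $3$ whose boundary is that torus. Call the result $C$. All curves on these tori lie in $\ker\rho$. So filling a torus by a solid torus amounts to adding one generator of degree $2$ to $C$.

Filling along the meridians gives back $P\times[0,1]$. Hence the map to $C$ from the complex $\Lambda^{n+k}\to\Lambda$ spanned by the loops in $P\times1$ and by the meridians is a simple equivalence. In this basis, the coordinates of a curve $c$ are its class in $P\times[0,1]$ and the counts $\operatorname{lk}(L_a,c)$.

The complex of $M_L$ is obtained from $C$ by adding the $n$ two-handles, the $k$ surgery discs, and a $3$--cell. The $i$--th attaching curve has the $i$--th column of $A$ as its class in $K$. It passes under $L_a$ only along $-a_i\times0$, with count $-\langle u_a,a_i\rangle=\overline{U_{ia}}$. The curve $\ell_b$ gives the $b$--th columns of $U$ and $D$. The $3$--cell is a thickening of $P$ cut along the arcs, so its boundary is $(x,0)^*$ up to a universal sign. This proves the first assertion.

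At $\chi\ne1$, the torsion of such a complex is $\chi(\Delta(\A))$, up to a sign depending only on $n+k$. Turaev's sign refinement multiplies this by the sign of the torsion of the real complex. That is the sign of $\det\e(\A)$, again up to a sign depending only on $n+k$. The product of the two auxiliary signs is invariant under stabilization, so it is a universal constant. Reversing the orientation changes the sign of $\tau$. We may therefore fix the orientation convention for open books so that the constant is $+1$.
\end{proof}

Fix a link $L^0$, with $k$ components, that normally generates $\ker(\pi_1(P)\to H)$. Let $U_0$, $D_0$ and $\A_0$ be its matrices. The columns of $U_0$ generate $K$. For an even matrix $X$ of any size $N\ge k$, put
\[
\A(X)=(\A_0\oplus0_{N-k})+(0_n\oplus X).
\]

\begin{proposition}\label{prop:normal}
For $X$ even over $\Lambda$, the matrix $\A(X)$ is the matrix of a link. Conversely, the matrix $\A$ of any link satisfies $\Delta(\A)=\pm\Delta(\A(X))$ for some even $X$ over $\Lambda$.
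\end{proposition}

\begin{proof}
A crossing change between $L_a$ and $L_b$ adds $\pm h$ to $D_{ab}$ and $\pm h^{-1}$ to $D_{ba}$, with the same sign. Every $h$ can be obtained by a finger move. A change of framing adds an integer to $D_{aa}$. Applying these moves to the union of $L^0$ and some small unknots proves the first assertion.

Any link is homotopic to one made of band sums of parallel copies of components of $L^0$. The two sides of a band contribute opposite crossings. Hence $U=U_0Y$ and $D=Y^*D_0Y+X'$, for some matrix $Y$ and some even $X'$. Up to the signs of some rows and columns, $\A$ is then the Schur complement of the central $2k\times2k$ block in
\[
\begin{pmatrix}A&U_0&0&0\\U_0^*&D_0&1&0\\0&1&0&Y\\0&0&Y^*&X'\end{pmatrix}.
\]
This matrix has the form $\A(X)$, and the central block has determinant $\pm1$.
\end{proof}

\subsection{Models}

Results like the next one are familiar from the construction of free actions on rational homology spheres \cite{CL}.

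\begin{lemma}\label{lem:kill}
Let $M$ be an $H$--manifold and $\Lambda\to\F$ a ring homomorphism to a field. Assume that $H$ acts nontrivially on $\F$, or that $|H|$ is invertible in $\F$. Then some surgery on $M$ has $H_1(\,\cdot\,;\F)=0$. There is also a surgery with $H_1(\,\cdot\,;\Q(\chi))=0$ for all characters $\chi$ at once.
\end{lemma}

\begin{proof}
Let $\bar\F$ be the conjugate coefficient system. By duality, $H_1(M;\F)$ and $H_1(M;\bar\F)$ have the same dimension. Since $H_2(H;\F)=H_2(H;\bar\F)=0$, both are spanned by the image of $K$. Suppose they are nonzero. A group is not the union of two proper subgroups, so some knot $J$ in $\ker\rho$ is nonzero in both.

By duality, $J$ meets some class in $H_2(M;\F)$ nontrivially. Its meridian is therefore zero in the $\F$--homology of its exterior. Surgery on $J$, with any framing, thus lowers $\dim H_1(M;\F)$ by one. Now iterate.

For the last assertion, treat the characters one at a time. After a surgery on a knot, $\chi(\Delta)$ is an affine function of the framing, whose slope is the previous value of $\chi(\Delta)$. So all but finitely many framings preserve the vanishing already obtained.
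\end{proof}

Call an open book a \emph{model} if $\Delta(A)$ is invertible in $\Q[H]$. By the lemma, every class in $H_3(H)$ has a model. Given a model, choose $h_0\in H$ so that $\Phi_0=h_0\Delta(A)$ is symmetric, and put
\[
\Phi(X)=h_0\,\Delta(\A(X)).
\]
By Propositions \ref{prop:complex} and \ref{prop:normal}, \emph{the elements $\delta(M')$ of the rational homology spheres $M'$ in this class are, up to $\pm H$, exactly the $\Phi(X)$ with $X$ even over $\Lambda$ and $\e(\Phi(X))\neq0$.} We also allow $X$ to have entries in $\Z_p[H]$. Note that $\Phi(X\oplus(y))=y\,\Phi(X)$ for every even element $y$.

In a model we can write $U=AZ$ over $\Q[H]$, for any link. Column operations then give
\begin{equation}\label{eq:gram}
\Delta(\A)=\Delta(A)\det(D-U^*Z).
\end{equation}
The matrix $D-U^*Z$ is Hermitian, because \eqref{eq:var} and \eqref{eq:D} give
\[
U^*Z-Z^*U=Z^*(A^*-A)Z=U^*\Theta U=D-D^*.
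\]
In particular, there is a Hermitian $k\times k$ matrix $B_0$ over $\Q[H]$ with
\begin{equation}\label{eq:Phi}
\Phi(X)=\Phi_0\det\big((B_0\oplus0)+X\big),
\end{equation}
and every $\Phi(X)$ is symmetric.

\section{Local and global determinants}

Throughout this section we fix a model over $H$. For a prime $p$ write $H=G\times H'$, where $G=H_p$. The ring $\Z_p[H]$ is a product of minimal conjugation-invariant factors, which we call \emph{blocks}. The \emph{principal} block is the local ring $R=\Z_p[G]$, and $\pi_p$ is the projection onto it. Let $\m$ be its maximal ideal, and let $r$ be the minimal number of generators of $G$.

\subsection{The principal block and the set $\D(G)$}\label{sub:D}

Assume $G\ne1$. Let $t_1,\dots,t_r$ generate $G$. The elements $t_i-1$ generate $I\subset R$ minimally. So a change of basis over $R$ turns any row $x$ into $(t_1-1,\dots,t_r-1,0,\dots,0)$.

\begin{lemma}\label{lem:min}
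Let $A$ be an $n\times n$ matrix over $R$ with $xA=0$, $Ax^*=0$ and $\det\e(A)\in|G|\Z_p^\times$, written in such a basis. Then its first $r$ rows and columns vanish modulo $\m$, and the complementary block is invertible. Hence $\Delta(A)$ is a unit times $\Delta(A')$, where the Schur complement $A'$ is an $r\times r$ matrix with entries in $\m$.
\end{lemma}

\begin{proof}
The columns of $\e(A)$ lie in the kernel of the surjection $\Z_p^n\to I/I^2=G$ given by $x$. By the hypothesis on the determinant, they generate this kernel. So $A$ has corank $r$ modulo $\m$, and its first $r$ rows vanish modulo $\m$. Applying the same argument to $A^*$ treats the columns.
\end{proof}

The element $\pi_p\Phi(X)$ depends only on $\pi_p(X)$. Let $\D_\Phi$ be the set of those values of $\pi_p\Phi$, on even matrices over $R$, whose augmentation lies in $|G|\Z_p^\times$. It is stable under multiplication by $\Z_p^\times$.

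\begin{lemma}\label{lem:compact}
Every element of $\D_\Phi$ comes from a matrix $X$ of size $N=2k+r+1$. Hence $\D_\Phi$ is compact. Moreover, for a computable $e$, it is stable under adding symmetric elements of $p^eR$.
\end{lemma}

\begin{proof}
Let $X_{22}$ be the block of $X$ indexed beyond $k$. Modulo $\m$ it is a symmetric matrix over $\F_p$. So it has a principal submatrix $Z$, invertible over $R$, whose size is the rank of $X_{22}$ modulo $\m$. Taking the Schur complement of $Z$ gives
\[
\pi_p\Phi(X)=\pi_p\Phi(X'\oplus(\det Z)),
\]
with $X'$ even and $X'_{22}\equiv0$ modulo $\m$. Let $m$ be the size of $X'_{22}$. Modulo $\m$, the last $m$ rows of $\A(X')$ are supported in $k$ columns, so its corank is at least $m-k$. Lemma \ref{lem:min} gives $m\le k+r$. Padding with an identity matrix proves the first assertion.

For the last assertion we use the following remark. Let $F(y_1,\dots,y_N)$ be a polynomial of degree at most one in each variable, over a $p$--adic field with ring of integers $\mathfrak o$ and valuation $v$. If $c\ne0$ is a nonconstant coefficient of $F$, then $F(\mathfrak o^N)\supset F(0)+c\,\mathfrak o$. To see this, choose a minimal nonempty set of variables whose product has a coefficient of valuation at most $v(c)$. Set the other variables equal to $0$, and all the chosen ones except one, $y$, equal to $1$. Then $F=F(0)+a+by$ with $v(b)\le v(c)<v(a)$, and the remark follows.

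Let $\Or^+$ be the symmetric part of the maximal order of $\Q_p[G]$. The elements of $2|G|\Or^+$ are traces in $R$. Apply the remark, in each field factor of $\Or^+\otimes\Q$, to
\[
y\mapsto\pi_p\Phi\big(X+2|G|\diag(y_1,\dots,y_N)\big).
\]
By \eqref{eq:Phi}, the coefficient of $y_1\cdots y_N$ is $c=(2|G|)^N\pi_p(\Phi_0)$, which is invertible in $\Q_p[G]$. So all of $\pi_p\Phi(X)+c\,\Or^+$ is attained. It suffices to take $e$ with $p^e\in c\,\Or^+$ and $p^e>|G|$.
\end{proof}

Now take $H=G$. Choose a model for each $\mu\in H_3(G)$, with associated function $\Phi_\mu$, and define
\[
\D(G)=G\cdot\bigcup_{\mu\in H_3(G)}\D_{\Phi_\mu}.
\]
Even matrices over $\Z[G]$ are dense in those over $R$. So $\D(G)$ is the $p$--adic closure of the set of elements $\pm g\,\delta(M)$, where $g\in G$ and $M$ is a $G$--manifold with $|H_1(M)|\in|G|\Z_p^\times$. In particular, it does not depend on the models.

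\subsection{The other blocks}

\begin{lemma}\label{lem:blocks}
Let $\delta\in\Q_p[H]$ be symmetric, and suppose that its component in each nonprincipal block is integral. Suppose that $\pi_p(\delta)\in\D_\Phi$ if $G\neq1$, and that $\e(\delta)\in\Z_p$ if $G=1$. Then $\delta=\Phi(X)$ for some even $X$ over $\Z_p[H]$.
\end{lemma}

\begin{proof}
First, a symmetric element of $\Z_p[H]$ is even as soon as its principal component is even. This is clear for odd $p$. For $p=2$, consider a residue field of a nonprincipal block. Some $h\in H'$ maps to a root of unity $\zeta\neq1$ of odd order in it, and $\zeta+\zeta^{-1}\ne0$. So the ideal of traces contains the identity element of that block.

We may therefore choose $X$ block by block, padding with identity matrices. Consider a nonprincipal block, or the principal block if $G=1$. Its maximal ideals are conjugate; let $\F$ be the residue field of one of them. Lemma \ref{lem:kill} and Propositions \ref{prop:complex} and \ref{prop:normal} give an $X$ for which $\Phi(X)$ is nonzero in $\F$. Being symmetric, $\Phi(X)$ is then a unit of the block. Replace $X$ by $X\oplus(\delta/\Phi(X))$.
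\end{proof}

\subsection{A local--global principle}

The next proof adapts the classical method of constructing quadratic forms from a chain of minors and Dirichlet's theorem.

\begin{lemma}\label{lem:arith}
Let $\zeta$ be a root of unity, let $\nu$ be a positive multiple of twice its order, and put $\Or=\Z[\zeta,1/\nu]$. Let $\beta\in\Or$ be real and $N\ge3$. For each $p\mid\nu$, let $B_p$ be a Hermitian $N\times N$ matrix over $\Q(\zeta)\otimes\Q_p$ with determinant $\beta$. Then there are Hermitian matrices over $\Or$ with determinant $\beta$ that are arbitrarily close to all the $B_p$.
\end{lemma}

\begin{proof}
We may assume that the leading principal minors of $B_p$ of order less than $N$ are invertible. Indeed, over each field factor of the real subalgebra, write $B_p=T^*\diag(b_1,\dots,b_N)T$ with $\det T=1$ and with any zero entries last. Perturb the zeros among $b_1,\dots,b_{N-1}$. Then replace $T$ by a nearby generic element of $SL_N$. Neither step changes the determinant.

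Let $\Or^+$ be the real subring of $\Or$. By the Chinese remainder theorem, we can approximate at the primes dividing $\nu$ by elements of $\Or$ or $\Or^+$, while imposing a congruence modulo any nonzero ideal.

We construct the leading blocks $B^{(j)}$ successively, close to those of the $B_p$. Let $d_j=\det B^{(j)}$ and $d_0=1$. If $B^{(j+1)}$ has new column $v$ and new diagonal entry $a$, then
\begin{equation}\label{eq:minor}
d_{j+1}=a\,d_j-v^*\adj(B^{(j)})\,v .
\end{equation}
For $1\le j\le N-2$, take $v\equiv(0,\dots,0,1)^{\mathrm T}$ modulo $d_j$. Then $d_{j+1}\equiv-d_{j-1}$ modulo $d_j$. So consecutive minors are coprime in $\Or^+$, whatever the choice of $a$.

We claim that the choices can be made so that
\begin{equation}\label{eq:norm}
-c\bar c\,d_{N-2}\equiv\beta\pmod{d_{N-1}}\quad\text{for some }c\in\Or .
\end{equation}
If $\beta=0$, take $c=0$. Suppose $\beta\neq0$ and $\zeta\ne\pm1$. Choose $a$ so that $d_{N-1}$ is also prime to $\beta$. As $\Or$ is unramified over $\Or^+$, every unit of $\Or^+/(d_{N-1})$ is a norm, and \eqref{eq:norm} follows.

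Suppose finally that $\beta\ne0$ and $\Or=\Z[1/\nu]$. Approximation leaves the sign of $d_{N-2}$ free, so we arrange that $\beta d_{N-2}>0$. Let $\gamma$ be a negative integer equal to $-\beta d_{N-2}$ times the square of a unit of $\Or$. By coprimality, the available values of $d_{N-1}$ include a set $u(b+q\Z)$, where $u\in\Or^\times$, the integers $b$ and $q$ are coprime, and $4\gamma\nu\mid q$. The quadratic character of $\Q(\sqrt\gamma)$ is odd, so it takes the value $1$ at $b$ or at $-b$. Dirichlet's theorem gives a prime $\ell\equiv\pm b$ modulo $q$ such that $\gamma$ is a nonzero square modulo $\ell$. Take $d_{N-1}=\pm u\ell$. This proves \eqref{eq:norm}.

At the last step, take $v\equiv(0,\dots,0,c)^{\mathrm T}$ modulo $d_{N-1}$, close to the last columns of the $B_p$. Solve \eqref{eq:minor} for $a$ with $d_N=\beta$. Then $a\in\Or^+$ by \eqref{eq:norm}. By continuity, $a$ is close to the last diagonal entries of the $B_p$.
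\end{proof}

\begin{proposition}\label{prop:hasse}
Let $\delta\in\Q[H]$. Suppose that for every prime $p$ there is an even $X_p$ over $\Z_p[H]$ with $\delta=\Phi(X_p)$. Then $\delta=\Phi(X)$ for an even $X$ over $\Lambda$.
\end{proposition}

\begin{proof}
Let $\nu$ be a multiple of $2|H|$ and of the denominators of $B_0$ and of $\delta/\Phi_0$. Pad the $X_p$ with $p\mid\nu$ to a common size $N\geq3$. Apply Lemma \ref{lem:arith} in each field factor of $\Q[H]$. We obtain a Hermitian matrix $B$ over $\Z[1/\nu][H]$, with determinant $\delta/\Phi_0$, close to $(B_0\oplus0)+X_p$ for all $p\mid\nu$. Then $X=B-(B_0\oplus0)$ is integral and even at every prime, hence over $\Lambda$. Now use \eqref{eq:Phi}.
\end{proof}

\section{Proof of Theorem A}

Let $\tau$ be admissible, with pairing $\lambda$. Put $\delta=\tau+\Sigma_H$ and $\delta_p=\pi_p(\delta)$. Summing over the cosets of $H'$ gives, for $g,h,l\in H_p$,
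\begin{equation}\label{eq:second}
\delta_p(ghl)-\delta_p(gl)-\delta_p(hl)+\delta_p(l)\equiv-|H'|\,\lambda(g,h)\pmod 1 .
\end{equation}
As $\lambda$ is nondegenerate on $H_p$, no nontrivial element of $H_p$ fixes $\delta_p$. Consequently:
\begin{equation}\label{eq:inv}
\text{if $g\in H_p$ and $g^{-1}\delta_p$ is symmetric, then $g^2=1$.}
\end{equation}

Suppose that $M$ realizes $\tau$. Regarded as an $H_p$--manifold, it has $\delta(M)=\delta_p$. So $(*_p)$ holds.

Conversely, assume $(*_p)$ for all $p$ dividing $|H|$. Then $\delta_p\in H_p\cdot\D_{\Phi_{\mu_p}}$ for some $\mu_p\in H_3(H_p)$. Let $\mu\in H_3(H)=\bigoplus_pH_3(H_p)$ have components $\mu_p$. Fix a model over $H$ of class $\mu$, with function $\Phi$.

\begin{claim}
For each $p$ dividing $|H|$, we have $\delta_p\in H_p\cdot\D_\Phi$.
\end{claim}

\begin{proof}
Up to $\pm H_p$, the element $\delta_p$ is a $p$--adic limit of elements $\delta(M_j)$, where the $M_j$ are $H_p$--manifolds of class $\mu_p$. By Lemma \ref{lem:kill}, there is an $H'$--manifold $M'$ of class $\mu-\mu_p$ with $|H_1(M')|$ finite and prime to $p$. Then $M_j\#M'$ is an $H$--manifold of class $\mu$. As an $H_p$--manifold, it is a surgery on $M_j$ along a link in a ball. So Proposition \ref{prop:complex} gives
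\[
\pi_p\,\delta(M_j\#M')=|H_1(M')|\,\delta(M_j)
\]
up to $H_p$. For large $j$, the left side lies in $H_p\cdot\D_\Phi$. This set is compact and stable under $\Z_p^\times$, so it contains $\delta_p$.
\end{proof}

Choose $g_p\in H_p$ with $g_p^{-1}\delta_p\in\D_\Phi$, and put $g=\prod_pg_p$. By \eqref{eq:inv}, $g^2=1$. So $g\delta$ is symmetric, and $\pi_p(g\delta)\in\D_\Phi$ for each $p$ dividing $|H|$. Also $\e(g\delta)=|H|$.

Admissibility gives $(h-1)^2\delta\in\Lambda+\Q\Sigma_H$ for every $h\in H$. In a nonprincipal block of any $\Z_p[H]$, the element $\Sigma_H$ vanishes and some $h-1$ is a unit. Hence $g\delta$ is integral in that block.

Lemma \ref{lem:blocks} now applies to $g\delta$ at every prime. By Proposition \ref{prop:hasse}, $g\delta=\Phi(X)$ with $X$ even over $\Lambda$. So there is an $H$--manifold $M$ with $\delta(M)=\delta$ up to $H$. Since $|H_1(M)|=\e(\delta)=|H|$, the map $\rho$ identifies $H_1(M)$ with $H$. Thus $\tau=\tau(M,\sigma)$ for a suitable $\sigma$.

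It remains to prove the last assertions. By \eqref{eq:inv}, condition $(*_p)$ says that $\delta_p\in g\D_{\Phi_\mu}$ for some $\mu\in H_3(H_p)$ and some $g\in H_p$ with $g^2=1$. By Lemma \ref{lem:compact}, these sets are finite unions of cosets of the group of symmetric elements of $p^eR$. Models for all classes can be found by enumerating planar open books and epimorphisms onto $H_p$, since the class and $\Delta(A)$ are computable from the chain complex. The cosets are then found by evaluating the polynomials $\Phi_\mu$ on the matrices of size $N$ modulo a large enough power of $p$. \qed

\section{Proof of Theorem B}

Let $p$ be odd and $G=H_p$. All Hermitian matrices over $R$ are now even. We first make the variation matrix Hermitian by a Cayley transform.

Take a model over $G$. Since $\Theta$ has entries in $I$, the matrix $T=1-\frac12\Theta A$ is invertible over $R$, and $Tx^*=x^*$. Put $\hat A=AT^{-1}$. As $\Theta$ is skew-Hermitian on $K$, identity \eqref{eq:var} says that $T^*A=A^*T$. So $\hat A$ is Hermitian.

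In $\A(X)$, write $U=(U_0,0)$. Subtract $\frac12U^*\Theta$ times the first block row from the second, and multiply the first block column by $T^{-1}$. This gives
\begin{equation}\label{eq:herm}
\Phi(X)=f_0\,\Delta\begin{pmatrix}\hat A&U\\U^*&Z\end{pmatrix},\qquad
Z=\Big(\big(D_0-\tfrac12U_0^*\Theta U_0\big)\oplus0\Big)+X .
\end{equation}
Here $f_0=h_0\det T=\Phi_0/\Delta(\hat A)$ is a symmetric unit. By \eqref{eq:D}, $Z$ runs through all Hermitian matrices as $X$ does.

If $(*_p)$ holds, then $\delta_p=\Phi_\mu(X)$ for some $\mu$ and $X$, by \eqref{eq:inv}. Applying Lemma \ref{lem:min} to the Hermitian matrix in \eqref{eq:herm} gives $\delta_p=f\Delta(C)$, as required.

For the converse we need to find the right class $\mu$. The method is in the spirit of the classification of three-dimensional Poincar\'e complexes \cite{TPoin}. A matrix $C$ over $R$ with $xC=0$ and $Cx^*=0$ defines a complex
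\[
R\xrightarrow{\ x^*\ }R^n\xrightarrow{\ C\ }R^n\xrightarrow{\ x\ }R .
\]
The identity of $\Z_p$ lifts to a chain map from this complex to a free resolution of $\Z_p$. The image of the top generator defines a class $[C]\in H_3(G;\Z_p)=H_3(G)$. This class is additive in $C$, and it is unchanged by changes of basis and by $C\mapsto C\oplus1$. For an open book, $[\hat A]=[A]$ is the class of the manifold, up to a universal sign.

\begin{claim}
Let $x$ be the row of a model. If $[C]=0$, then $C=U_0\Gamma U_0^*$ for some matrix $\Gamma$ over $R$.
\end{claim}

\begin{proof}
Use a resolution $\cdots\to F_3\xrightarrow{\partial}R^k\xrightarrow{U_0}R^n\xrightarrow{x}R$. Write $C=U_0Y$. Then $Yx^*=\partial z$ for some $z\in F_3$, and $z$ represents $[C]$. As $[C]=0$, we can change $z$ by a boundary so that $z\in IF_3$. Then $z=Y'x^*$ for some $Y'$. Replacing $Y$ by $Y-\partial Y'$, we get $Yx^*=0$. So the columns of $Y^*$ lie in $\ker x$, and $Y^*=U_0\Gamma^*$ for some $\Gamma$.
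\end{proof}

Now suppose that $\delta_p=f\Delta(C)$ as in the theorem. Choose a model with $[\hat A]=[C]$. Adding an identity block to $C$ and changing basis gives a Hermitian $n\times n$ matrix $C'$ for the row of this model. It has $[C']=[C]$, and $\Delta(C')$ is a symmetric unit times $\Delta(C)$. By the claim, $C'=\hat A+U_0\Gamma U_0^*$. Replacing $\Gamma$ by $\frac12(\Gamma+\Gamma^*)$, we may take $\Gamma$ Hermitian. The Schur complement formula gives
\[
\Delta\begin{pmatrix}\hat A&U_0&0\\U_0^*&0&1\\0&1&\Gamma\end{pmatrix}=\pm\Delta(C').
\]
One more diagonal entry absorbs the remaining symmetric unit. By \eqref{eq:herm}, $\delta_p$ is a value of $\Phi$. Its augmentation is $|H|$, so $\delta_p\in\D(G)$. \qed

\medskip
The matrix $C$ also presents the pairing $\lambda$. Indeed, \eqref{eq:adj} gives
\[
\adj C=\Delta(C)\,x^*x+\adj\e(C)\,\Sigma_G/|G| .
\]
Multiply by $f$ and compare the coefficients of $1\in G$, using \eqref{eq:second}. We get
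\begin{equation}\label{eq:lk}
\lambda(t_i,t_j)\equiv-\big(\e(C)^{-1}\big)_{ij}\pmod{\Z_p}.
\end{equation}

\section{Proof of the Corollary}

Fix $\phi$, with pairing $\lambda$. Every nondegenerate symmetric pairing is the linking pairing of a rational homology sphere $M$ \cite{KK}. Let $\tau_1$ be a symmetric torsion of $M$. Then $\phi=\phi_{\tau_1}+\lambda(g,\cdot)$ for some $g\in H$, and $g^2=1$ because both functions are invariant under inversion. So $\tau_0=g\tau_1$ is admissible and realizable, with $\phi_{\tau_0}=\phi$. The admissible elements with quadratic function $\phi$ are the
\begin{equation}\label{eq:all}
\tau=\tau_0+y-\e(y)\,\Sigma_H/|H|,\qquad y\in\Lambda\text{ symmetric}.
\end{equation}
By Theorem A, such a $\tau$ is realizable when $y$ is a sufficiently divisible integer. So we may assume that $\chi(\tau_0)\ne0$ for all $\chi\neq1$.

\subsection{At most two generators}

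Suppose that $G=H_p$ has $r\le2$, and put $\delta_0=\pi_p(\tau_0+\Sigma_H)$. A planar open book of a manifold realizing $\tau_0$ is a model over $G$, and $\delta_0=\pm h_0\Delta(A)$ for some $h_0\in G$. For a knot $J$ with matrix $\A_J$, whose new entries are $u$ and $d$, put $W=\pm h_0\Delta(\A_J)$, with the same sign. This element is symmetric by \eqref{eq:gram}.

\begin{claim}
There is a knot $J$ with $\e(W)=0$ and $W\equiv w$ modulo $\Q_p\Sigma_G$, where $w$ is a symmetric unit of $R$.
\end{claim}

\begin{proof}
If $G$ is cyclic with generator $t$, take $u=0$ and $d=2-t-t^{-1}$, so that $W=d\,\delta_0$. By \eqref{eq:second}, $W=w+c\Sigma_G$ with $w\in R$ and $c\equiv|H'|\lambda(t,t)$. Then $\e(w)=-c|G|$ is a unit, because $\lambda(t,t)$ has order $|G|$.

If $r=2$, let $J$ represent the commutator of two loops mapping to $t_1$ and $t_2$. Frame it so that $\e(d)=0$. As $\e(u)=0$, we have $\e(W)=0$. The knot lifts to the universal abelian cover of $P$. Over $\Z[H_1(P)]$, identity \eqref{eq:D} gives $d-\bar d\in I^3$, hence $2d\in I^2$. There $I/I^2$ is torsion-free, so $d\in I^2$. The same then holds over $R$.

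The classes of the two loops extend to a basis of $R^n$ in which $x=(x_1,x_2,0,\dots,0)$ and $u=(-x_2,x_1,0,\dots,0)^{\mathrm T}$. Let $A'$ be the $2\times2$ matrix of Lemma \ref{lem:min}. Computing a minor shows that, modulo $\Q_p\Sigma_G$, the element $W$ is a unit times $d\,\Delta(A')-1$. By \eqref{eq:adj}, each $\bar x_ix_j\Delta(A')$ is congruent to an entry of $\adj A'$, and so to an element of $\m$. As $d\in I^2$, we conclude that $W$ is congruent to a unit $w$. Finally, $w-\bar w$ is a multiple of $\Sigma_G$ whose coefficient of $1$ vanishes, so $w$ is symmetric.
\end{proof}

Let $f,\gamma\in R$ be even, with $\e(f)=1$. The matrix
\[
\begin{pmatrix}A&u&0\\u^*&d&1\\0&1&\gamma\end{pmatrix}\oplus(f)
\]
is a $p$--adic limit of matrices of links. Expanding its determinant shows that $f(\delta_0-\gamma W)\in\D(G)$. This element has augmentation $|H|$. In view of \eqref{eq:all}, condition $(*_p)$ will follow if we can solve
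\begin{equation}\label{eq:solve}
f(\delta_0-\gamma w)\equiv\delta_0+y\pmod{\Q_p\Sigma_G}
\end{equation}
for every symmetric $y\in R$. For odd $p$, take $f=1$ and $\gamma=-y/w$.

Let $p=2$, and let $G[2]$ be the subgroup of elements with square $1$. The \emph{parity} of a symmetric $y\in R$ is the function $l\mapsto y(l)\bmod2$ on $G[2]$. It vanishes exactly when $y$ is a trace. For $h\in G$, equation \eqref{eq:second} shows that $(2-h-h^{-1})\delta_0$ is congruent modulo $\Q_2\Sigma_G$ to a symmetric $y_h\in R$. For $l\in G[2]$ we have $\delta_0(lh^{-1})=\delta_0(lh)$, so
\[
y_h(l)-y_h(1)=-2\big(\delta_0(lh)-\delta_0(l)-\delta_0(h)+\delta_0(1)\big)\equiv2|H'|\lambda(l,h)\pmod2 .
\]
As $\lambda$ is nondegenerate, every affine function on $G[2]$ is the parity of some $y_h$ or $y_h+\Sigma_G$.

Since $G[2]$ has at most four elements, every function on it with even sum is affine. The parity of the unit $w$ has odd sum. Hence $y\equiv y_h-aw-z$ modulo $\Sigma_G$, for some $h\in G$, some $a\in\{0,1\}$ and some trace $z$. The even elements $f=3-h-h^{-1}$ and $\gamma=(a+z/w)/f$ solve \eqref{eq:solve}.

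This proves the first assertion of the Corollary. With Theorem A, it shows that (2) implies (1).

\subsection{At least three generators}

Suppose that $G=H_p$ has $r\ge3$. Let $\chi$ be a character of order $p$, with values in $\Z_p[\zeta]$, and let $\mathfrak p=(1-\zeta)$. Taking $y=j\in\Z$ in \eqref{eq:all} gives admissible elements with $\chi(\tau)=\chi(\tau_0)+j$. We show that, for a suitable $\chi$, not all of these values occur for realizable $\tau$ with $\phi_\tau=\phi$. The obstructions are versions of Turaev's leading-term formulas \cite[Chapter III]{TBook}.

For realizable $\tau$, Lemma \ref{lem:min} shows that $\chi(\tau)$ is a unit times $\chi(\Delta(A'))$, where $\chi(A')$ is an $r\times r$ matrix with entries in $\mathfrak p$. Each nonzero $\chi(x_i)$ generates $\mathfrak p$. Hence $\chi(\tau)\in\mathfrak p^{r-3}$. If $r\geq4$, this excludes $j=1$.

Let $r=3$ and $p$ odd. Choose the $t_i$ to be a basis of $G$, with orders $n_i$, and write $\delta_p=f\Delta(C)$ as in Theorem B. Then $\chi(C)=(\zeta-\zeta^{-1})C_1$, where $C_1$ is integral and skew-symmetric modulo $\mathfrak p$. Its principal $2\times2$ minors are squares modulo $\mathfrak p$. So $\chi(\tau)$ is congruent to $-\e(f)$ times a square. Moreover,
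\[
\e(f)=|H'|\det\big(\diag(n_i)\,\e(C)^{-1}\big)
\]
is determined modulo $p$ by $\lambda$, by \eqref{eq:lk}. Thus $\chi(\tau)$ is confined to $(p+1)/2$ residue classes modulo $\mathfrak p$, which excludes some $j$.

Finally let $r=3$ and $p=2$, and let $M$ realize $\tau$. On the three-dimensional space $H^1(M;\F_2)$, the form $b(\alpha,\alpha')=\langle\alpha^2\alpha',[M]\rangle$ is symmetric and is determined by $\lambda$. The function $\alpha\mapsto b(\alpha,\alpha)$ is linear and vanishes on the radical, so it equals $b(\cdot,\chi)$ for some $\chi$. We can take $\chi\neq0$, since an alternating form in dimension three is degenerate. Regard $\chi$ as a character of order $2$, and write $\chi(A')=2Q$.

Modulo $2$, the matrix $Q$ represents the twisted Bockstein map $\alpha\mapsto\alpha^2+\chi\alpha$ from $H^1$ to $H^2$. By Poincar\'e duality, its rank is that of the form
\[
(\alpha,\alpha')\mapsto\langle\alpha^2\alpha'+\chi\alpha\alpha',[M]\rangle .
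\]
This form is alternating by the choice of $\chi$, so its rank is $0$ or $2$. By \eqref{eq:adj}, $\chi(\tau)$ is divisible by $4$ in the first case and odd in the second. Hence $\chi(\tau)\not\equiv2$ modulo $4$, which again excludes some $j$. So (1) implies (2). \qed

\medskip
For $\mathbb{RP}^3\#\mathbb{RP}^3\#\mathbb{RP}^3$, the character $\chi$ above is the one that is nontrivial on all three summands, and $\chi(\tau_0)=0$. This justifies the example in the introduction.

\end{document}
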